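\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=32mm,right=32mm,bottom=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\kk}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
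\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Gibbs dynamics for the hyperbolic sine-Gordon model]
{An elementary construction of invariant Gibbs dynamics for the hyperbolic sine-Gordon model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of two theorems of Oh, Robert, Sosoe, and Wang on the stochastic damped sine-Gordon equation on the two-dimensional torus: the existence of the Gibbs measure for $0<\be^2<4\pi$, and almost sure global well-posedness with invariance of this measure for $0<\be^2<2\pi$. The estimates on the imaginary multiplicative chaos come from Gaussian concentration, applied to one frequency annulus at a time. The dynamics is then obtained on an arbitrary time interval from a linear Gronwall inequality, with no local theory and no globalization step. The argument also gives a rate of convergence for the truncated dynamics.
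\end{abstract}

\maketitle

\section{Introduction}

\subsection{The hyperbolic sine-Gordon model}

The subject of this note is the stochastic damped sine-Gordon equation (SdSG)
\begin{equation}\label{SdSG}
\dt^2u+\dt u+(1-\Delta)u+\gamma\sin(\be u)=\sqrt2\,\xi,
\qquad (t,x)\in\R_+\times\T^2,
\end{equation}
where $\T^2=(\R/2\pi\Z)^2$, the unknown $u$ is real-valued, and $\xi$ is a space-time white noise. Formally, the pair $\vec u=(u,\dt u)$ has the equilibrium distribution
\[
\cZ^{-1}\exp\Big(\frac\gamma\be\int_{\T^2}\cos(\be u)\,dx
-\frac12\int_{\T^2}\big(u^2+|\nabla u|^2+v^2\big)dx\Big)\,du\,dv .
\]
Since $u$ is only a distribution, both the equation and the measure have to be renormalized.

The construction of the measure for $\be^2<4\pi$ goes back to Fr\"ohlich \cite{Fro}; see \cite{BRV} and its references for the range $\be^2<8\pi$. The parabolic analogue of \eqref{SdSG} is studied in \cite{HS,CHS,BC}. Invariant Gibbs dynamics for \eqref{SdSG} itself was first constructed by Oh, Robert, Sosoe, and Wang \cite{ORSW}, for $\be^2<2\pi$. Their proof has four components:
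\begin{itemize}
\item[(a)] moment bounds for the imaginary Gaussian multiplicative chaos, based on Green function asymptotics and a cancellation of charges \cite{HS,ORSW0};
\item[(b)] the variational method of Barashkov and Gubinelli \cite{BG} for the density;
\item[(c)] a local fixed point argument in the manner of Da Prato and Debussche \cite{DPD}, using Strichartz estimates and fractional calculus in $L^p$;
\item[(d)] Bourgain's invariant measure argument \cite{Bo}.
\end{itemize}
Gubinelli, Hairer, Oh, and Zine \cite{GHOZ} later found deterministic a priori bounds which give tightness of the truncated measures and, for $\be^2<2\pi$, pathwise global well-posedness. These offer alternatives to (b) and (d), while the chaos is still treated by adapting (a). Zine \cite{Zine} reached $\be^2$ slightly above $2\pi$ (up to about $2.046\pi$) by a much more elaborate analysis.

We prove the two theorems of \cite{ORSW}, in their full ranges, without any of (a)--(d) and without the a priori bounds of \cite{GHOZ}. Apart from basic analysis and probability, the only fact that we quote is the form of the invariant measure of a finite-dimensional Langevin equation.

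\subsection{Main results}

Let $\{e_n\}_{n\in\Z^2}$ be the real orthonormal basis of $L^2(\T^2)$ in which $e_0=(2\pi)^{-1}$ and, for each pair $\pm n\neq0$, the functions $e_n$ and $e_{-n}$ are multiples of $\cos(n\cdot x)$ and $\sin(n\cdot x)$. Write $\jb n=(1+|n|^2)^{1/2}$ and $\cH^s=H^s(\T^2)\times H^{s-1}(\T^2)$. Let $\vec\mu$ be the law of
\begin{equation}\label{series}
(u,v)=\Big(\sum_{n\in\Z^2}\frac{g_n}{\jb n}e_n,\ \sum_{n\in\Z^2}g_n'e_n\Big),
\end{equation}
where $g_n,g_n'$ are independent standard real Gaussians, and let $\mu$ be the law of $u$. Then $\vec\mu(\cH^{-\eps})=1$ for every $\eps>0$.

Fix a bounded even function $\chi:\R^2\to[0,\infty)$, equal to $1$ on $\{|\zeta|\le\frac12\}$ and to $0$ on $\{|\zeta|>1\}$. Smoothness of $\chi$, assumed in \cite{ORSW}, will not be needed. For $N\in\N$, define $\bP_Ne_n=\chi(n/N)e_n$ and
\[
\sigma_N=\E_\mu\big[(\bP_Nu(x))^2\big]=\frac1{4\pi^2}\sum_{n\in\Z^2}\frac{\chi(n/N)^2}{\jb n^2},
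\qquad \gamma_N=e^{\frac{\be^2}2\sigma_N}.
\]
The renormalization consists in replacing $\gamma$ by $\gamma_N$. The truncated chaos, potential, and nonlinearity are
\[
\Theta_N(u)=\gamma_Ne^{i\be\bP_Nu},\qquad
R_N(u)=\frac1\be\Re\int_{\T^2}\Theta_N(u)\,dx,\qquad
F_N(u)=\bP_N\Im\Theta_N(u),
\]
and the truncated Gibbs measure is the probability measure
\[
d\vec\rho_N=D_N\,d\vec\mu,\qquad D_N(u,v)=\cZ_N^{-1}e^{R_N(u)}.
\]
The first result is \cite[Theorem 1.1]{ORSW}.

\begin{theorem}\label{THM:Gibbs}
Let $0<\be^2<4\pi$ and $1\le p<\infty$.

\smallskip\noindent
\textup{(i)} The sequence $R_N$ converges in $L^p(\mu)$ to a limit $R$.

\smallskip\noindent
\textup{(ii)} The sequence $e^{R_N}$ is bounded in $L^p(\mu)$ and converges there to $e^R$. In particular, $\vec\rho_N$ converges in total variation to the probability measure $d\vec\rho=\cZ^{-1}e^{R}d\vec\mu$, which is equivalent to~$\vec\mu$.
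\end{theorem}

We turn to the dynamics. The truncated equation with data $z=(u_0,v_0)$ is
\begin{equation}\label{SdSGN}
\dt^2u_N+\dt u_N+(1-\Delta)u_N+\gamma_N\bP_N\sin(\be\bP_Nu_N)=\sqrt2\,\xi,
\qquad \vec u_N(0)=z.
\end{equation}
Write $\xi=\dt W$ with $W=\sum_nB_ne_n$, where the $B_n$ are independent real Brownian motions, and set
\[
\cD(t)=e^{-\frac t2}\frac{\sin\big(t\sqrt{3/4-\Delta}\big)}{\sqrt{3/4-\Delta}},
\qquad \cI f(t)=\int_0^t\cD(t-t')f(t')\,dt'.
\]
Then \eqref{SdSGN} means $u_N=\Psi-\cI F_N(u_N)$, where
\begin{equation}\label{Psi}
\Psi(t)=\dt\cD(t)u_0+\cD(t)(u_0+v_0)+\sqrt2\int_0^t\cD(t-t')\,dW(t')
\end{equation}
is the linear solution. We write $\vec u_N[z]$ when the data needs to be displayed. The limiting equation is
\begin{equation}\label{limit}
u=\Psi-\cI F(u),\qquad F(u):=\lim_{N\to\infty}F_N(u),
\end{equation}
where $F(u)$ is defined whenever the limit exists in the sense of distributions on $\T^2$. We shall see that, almost surely, $F(u(t))$ exists for almost every $t$ and is integrable in time for every $u$ in the uniqueness class below.

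\begin{theorem}\label{THM:GWP}
Let $0<\be^2<2\pi$ and $\frac{\be^2}{4\pi}<\al\le\frac12$. There is a process $\vec u[z]=(u,\dt u)$, depending measurably on $(z,\xi)$, with the following properties for all $T,\eps>0$.

\smallskip\noindent
\textup{(i) (Global well-posedness).} For $\vec\rho$-almost every $z$, almost surely, $\vec u\in C(\R_+;\cH^{-\eps})$ and $\vec u_N-\vec\Psi\to\vec u-\vec\Psi$ in $C([0,T];\cH^{1-\al})$. Moreover, $u$ is the unique solution of \eqref{limit} in $\Psi+C([0,T];H^\al)$.

\smallskip\noindent
\textup{(ii) (Invariance).} If $z$ has law $\vec\rho$ and is independent of $\xi$, then $\vec u[z](t)$ has law $\vec\rho$ for every $t\ge0$. This process is non-trivial: it does not coincide with the linear solution.

\smallskip\noindent
\textup{(iii) (Convergence of the Gibbs dynamics).} Let $z_N$ and $z$ be independent of $\xi$, with laws $\vec\rho_N$ and $\vec\rho$, and suppose that $z_N\to z$ in probability in $\cH^{-\eps}$. Then $\vec u_N[z_N]\to\vec u[z]$ in probability in $C([0,T];\cH^{-\eps})$.
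\end{theorem}

This contains \cite[Theorem 1.2]{ORSW}, where the coupling of the initial data is left implicit. The hypothesis $z_N\to z$ in (iii) is just the conclusion at $t=0$. It can always be arranged, for all $\eps$ at once: by the convergence in total variation, maximal couplings give $\mathbb P(z_N\neq z)\to0$.

The proof rests on two observations. The first is that the conditional expectation of $\Theta_N$ given the frequencies $|n|\le K$ has modulus $O(K^{a})$, where, here and below,
\[
a=\frac{\be^2}{4\pi}.
\]
After testing against an $L^2$ function, it is therefore an $O(K^{a-1})$-Lipschitz function of the Gaussians with $|n|\sim K$. Gaussian concentration and a geometric series then give every bound on the chaos that we need, including the exponential integrability of $R_N$.

The second concerns the identity
\begin{equation}\label{shift}
\Theta_N(u+h)-\Theta_N(u)=\Theta_N(u)\big(e^{i\be\bP_Nh}-1\big).
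\end{equation}
In \cite{HS,ORSW,GHOZ}, the chaos is evaluated at the linear solution $\Psi$. Comparing two solutions $\Psi+w_1$ and $\Psi+w_2$ then requires a Sobolev bound on $e^{i\be w_1}-e^{i\be w_2}$, with a constant depending on the sizes of $w_1$ and $w_2$. We instead take $u$ in \eqref{shift} to be \emph{one of the two solutions}, and $h$ to be their difference. The resulting estimate is linear in $h$. Its coefficient is a norm of $\Theta_N(u_N(t))$, which is controlled at all times by the invariance of $\vec\rho_N$.

\begin{remark}
Both steps have precedents. Controlling the sine-Gordon potential through the increments of a martingale indexed by scales is the method of Lacoin, Rhodes, and Vargas \cite{LRV}; see also \cite{BRV}. Proposition \ref{PROP:chaos} is a discrete form of the simplest case of that method, in which we keep track of the scale and of the test function. The regularity and exponential integrability of the chaos are known \cite{HS,JSW}. The idea of showing that truncated solutions form a Cauchy sequence by means of their invariant measures is due to Bourgain and Bulut \cite{BB}; see also \cite{ST}. Our contribution is to combine it with the choice of base point in \eqref{shift}, which reduces the construction to a linear Gronwall inequality.
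\end{remark}

\begin{remark}
The proof gives convergence of $\vec u_N[z]$ at the rate $N^{-\kk}$ for every $\kk<\al-a$; see Proposition \ref{PROP:Cauchy}. The condition $\be^2<2\pi$ enters only through the embedding $H^{1-\al}\subset H^\al$ for some $\al>a$. We make no claim on the additional range treated in \cite{Zine}.
\end{remark}

Implicit constants may depend on $\be$, $\chi$, and the regularity exponents. They do not depend on the scales $K,N,M$, on $p$, or on time, unless this is indicated. We abbreviate $C([0,T];X)$ to $C_TX$.

\section{The imaginary chaos and the Gibbs measure}\label{SEC:2}

Throughout this section $0<\be^2<4\pi$, that is, $0<a<1$, and $u$ is given by \eqref{series}.

\subsection{Estimates on the imaginary chaos}

We begin with Gaussian concentration, and recall its proof by Maurey and Pisier \cite{Pis}.

\begin{lemma}\label{LEM:conc}
Let $X$ be a standard Gaussian vector in $\R^d$, and let $f\in C^1(\R^d;\mathbb C)$ satisfy $|\nabla f|\le L$. Then $\|f(X)-\E f(X)\|_{L^p}\le C\sqrt p\,L$ for all $p\ge1$, with an absolute constant $C$.
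\end{lemma}

\begin{proof}
Let $Y$ be an independent copy of $X$ and put $X_\tau=X\sin\tau+Y\cos\tau$. By the inequalities of Jensen and Minkowski,
\[
\|f(X)-\E f(X)\|_{L^p}\le\|f(X)-f(Y)\|_{L^p}
\le\int_0^{\pi/2}\|\nabla f(X_\tau)\cdot\partial_\tau X_\tau\|_{L^p}\,d\tau .
\]
The vector $\partial_\tau X_\tau$ is standard Gaussian and independent of $X_\tau$. Given $X_\tau$, the real and imaginary parts of $\nabla f(X_\tau)\cdot\partial_\tau X_\tau$ are thus centered Gaussians of variance at most $L^2$, whose $L^p$ norms are $O(\sqrt p\,L)$.
\end{proof}

The next proposition is the source of all our estimates on the chaos.

\begin{proposition}\label{PROP:chaos}
For all $\phi\in L^2(\T^2)$, $p\ge1$, $K\ge1$, and $M\ge N$,
\begin{align}
\Big\|\int_{\T^2}\Theta_N\phi\,dx\Big\|_{L^p(\mu)}&\les K^a\|\phi\|_{L^1}+\sqrt p\,K^{a-1}\|\phi\|_{L^2},\label{A}\\
\Big\|\int_{\T^2}(\Theta_M-\Theta_N)\phi\,dx\Big\|_{L^p(\mu)}&\les\sqrt p\,N^{a-1}\|\phi\|_{L^2}.\label{B}
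\end{align}
\end{proposition}

\begin{proof}
For real $K\ge\frac12$, let $\Pi_K$ be the sharp projection onto the frequencies $|n|\le K$. Integrating out the remaining Gaussians gives
\begin{equation}\label{cond}
\Theta_{N,K}:=\E_\mu\big[\Theta_N\,\big|\,g_n,\ |n|\le K\big]
=e^{\frac{\be^2}2\sigma_{N,K}}e^{i\be\Pi_K\bP_Nu},
\end{equation}
where $\sigma_{N,K}$ is the variance of $\Pi_K\bP_Nu(x)$. By comparison with an integral,
\[
\sigma_{N,K}\le\frac1{4\pi^2}\sum_{|n|\le K}\frac1{\jb n^2}
+C\sum_{N/2<|n|\le N}\frac1{\jb n^2}\le\frac1{2\pi}\log K+C'.
\]
Hence we have the deterministic bound
\begin{equation}\label{sup}
\|\Theta_{N,K}\|_{L^\infty}\les K^a .
\end{equation}

Freeze the variables $g_n$ with $|n|\le K$, and regard $f=\int\Theta_{N,2K}\phi\,dx$ as a function of the variables $g_n$ with $K<|n|\le2K$. Its mean is $\int\Theta_{N,K}\phi\,dx$, and
\[
\frac{\partial f}{\partial g_n}=i\be\,\frac{\chi(n/N)}{\jb n}\int_{\T^2}\Theta_{N,2K}\,\phi\,e_n\,dx .
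\]
By Bessel's inequality and \eqref{sup}, $|\nabla f|\les K^{-1}\|\Theta_{N,2K}\phi\|_{L^2}\les K^{a-1}\|\phi\|_{L^2}$. This bound does not depend on the frozen variables, so Lemma \ref{LEM:conc} yields
\[
\Big\|\int_{\T^2}(\Theta_{N,2K}-\Theta_{N,K})\phi\,dx\Big\|_{L^p(\mu)}\les\sqrt p\,K^{a-1}\|\phi\|_{L^2}.
\]
We sum over the scales $K,2K,4K,\dots$. Since $a<1$, and since $\Theta_{N,K'}=\Theta_N$ for $K'\ge N$, we obtain
\begin{equation}\label{tail}
\Big\|\int_{\T^2}(\Theta_N-\Theta_{N,K})\phi\,dx\Big\|_{L^p(\mu)}\les\sqrt p\,K^{a-1}\|\phi\|_{L^2}.
\end{equation}
Now \eqref{A} follows from \eqref{sup} and \eqref{tail}. For \eqref{B}, note that $\bP_N$ and $\bP_M$ both act as the identity on the frequencies $|n|\le N/2$. Thus $\Theta_{M,N/2}=\Theta_{N,N/2}$, and it suffices to apply \eqref{tail} to $\Theta_M$ and $\Theta_N$ with $K=N/2$.
\end{proof}

In the equation, the chaos acts by multiplication. For $0<\al<1$, we therefore use the norm
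\[
\|\theta\|_{\cM^\al}=\sup\big\{\|\theta f\|_{H^{-\al}}:\ f\in C^\infty(\T^2),\ \|f\|_{H^\al}\le1\big\}.
\]
Taking $f$ constant shows that $\|\theta\|_{H^{-\al}}\les\|\theta\|_{\cM^\al}$. The completion $\cM^\al$ of $C^\infty(\T^2)$ in this norm is a separable Banach space of distributions, each of which multiplies $H^\al$ boundedly into $H^{-\al}$.

We control this norm by a standard Haar expansion. For $K\in\{1,2,4,\dots\}$, let $\cQ_K$ be the partition of $\T^2\cong[0,2\pi)^2$ into $K^2$ equal squares. Let $\bA_K$ be the operator which replaces a function by its average on each square of $\cQ_K$. We also write $\delta_yf=f(\cdot+y)-f$.

\begin{lemma}\label{LEM:Haar}
For $0<\al<1$ and $\theta\in C^\infty(\T^2)$,
\[
\|\theta\|_{\cM^\al}\les\sum_{K\textup{ dyadic}}K^{-\al}\|\bA_K\theta\|_{L^\infty}.
\]
\end{lemma}

\begin{proof}
By duality, we must bound $\int\theta G\,dx$ for $G=f_1f_2$, where $f_1,f_2$ are smooth and $\|f_j\|_{H^\al}\le1$. Plancherel's identity gives $\|\delta_yf_j\|_{L^2}\les|y|^\al$. By the Cauchy--Schwarz inequality, $\|G\|_{L^1}\le1$ and $\|\delta_yG\|_{L^1}\les|y|^\al$. Therefore
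\[
\|G-\bA_KG\|_{L^1}\les K^2\int_{|y|\le10/K}\|\delta_yG\|_{L^1}\,dy\les K^{-\al}.
\]
The operators $\bA_K$ are symmetric, $\bA_{2K}-\bA_K=\bA_{2K}(1-\bA_K)$, and $\bA_KG\to G$ uniformly. Hence
\[
\int_{\T^2}\theta G\,dx=\int_{\T^2}(\bA_1\theta)G\,dx+\sum_{K\text{ dyadic}}\int_{\T^2}(\bA_{2K}\theta)(G-\bA_KG)\,dx,
\]
and the lemma follows.
\end{proof}

\begin{lemma}\label{LEM:Theta}
Let $a<\al<1$ and $0<\kk<\al-a$. For all $p\ge1$ and $M\ge N$,
\begin{align}
\|\Theta_N\|_{L^p(\mu;\cM^\al)}&\les\sqrt p,\label{T1}\\
\|\Theta_M-\Theta_N\|_{L^p(\mu;\cM^\al)}+\|F_M-F_N\|_{L^p(\mu;H^{-\al})}&\les\sqrt p\,N^{-\kk}.\label{T2}
\end{align}
The Borel set $\Sigma$ of those $u\in H^{-1}$ for which $\Theta_N(u)$ has a limit $\Theta(u)$ in $\cM^\al$ has full $\mu$-measure. Both estimates extend to $\Theta_\infty=\Theta$ and $F_\infty=F$.
\end{lemma}

\begin{proof}
Let $\phi=|Q|^{-1}\mathbf 1_Q$ with $Q\in\cQ_K$, so that $\|\phi\|_{L^1}=1$ and $\|\phi\|_{L^2}\sim K$. By \eqref{A}, the average of $\Theta_N$ on $Q$ is $O(\sqrt p\,K^a)$ in $L^p(\mu)$. By \eqref{A} and \eqref{B}, the average of $\Theta_M-\Theta_N$ is bounded in $L^p(\mu)$ by a constant times
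\[
\sqrt p\,K^a\min\big(1,(K/N)^{1-a}\big)\le\sqrt p\,K^{a+\kk}N^{-\kk}.
\]
Taking the maximum over the $K^2$ squares costs at most a factor $K^{2/p}$ in $L^p(\mu)$. Fix $p_0\ge 1$ with $a+\kk+2/p_0<\al$. Lemma \ref{LEM:Haar} now gives the bounds on $\Theta_N$ and $\Theta_M-\Theta_N$ for $p\ge p_0$, and H\"older's inequality gives them for smaller $p$.

Next, write
\[
F_M-F_N=\bP_M\Im(\Theta_M-\Theta_N)+(\bP_M-\bP_N)\Im\Theta_N .
\]
In $H^{-\al}$, the first term is $O(\|\Theta_M-\Theta_N\|_{\cM^\al})$. The second contains only frequencies $|n|>N/2$, so it is $O(N^{-\kk}\|\Theta_N\|_{H^{-(\al-\kk)}})$. Using \eqref{T1} with $\al-\kk$ in place of $\al$, we obtain \eqref{T2}.

In particular, $\Theta_N$ converges in $L^p(\mu;\cM^\al)$ at the rate $N^{-\kk}$. For $p\kk>1$ the $p$th moments of the errors are summable in $N$, and so $\mu(\Sigma)=1$. On $\Sigma$ we have $F_N\to F=\Im\Theta$ in $H^{-\al}$. The last assertion follows from Fatou's lemma.
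\end{proof}

\subsection{Construction of the Gibbs measure}

Expanding the exponential and using $k!\ge(k/e)^k$, we see that, for any random variable $X$ and any $\lambda>0$,
\begin{equation}\label{exp}
\sup_{p\ge1}\frac{\|X\|_{L^p}}{\sqrt p}\le A
\quad\Longrightarrow\quad
\E e^{\lambda|X|}\le1+\sum_{k\ge1}\Big(\frac{e\lambda A}{\sqrt k}\Big)^k<\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{THM:Gibbs}]
Proposition \ref{PROP:chaos} with $\phi=1$ and $K=1$ gives
\[
\|R_N\|_{L^p(\mu)}\les\sqrt p,\qquad\|R_M-R_N\|_{L^p(\mu)}\les\sqrt p\,N^{a-1}\quad(M\ge N).
\]
This proves (i). By \eqref{exp}, $e^{|R_N|}$ and $e^{|R|}$ are bounded in every $L^p(\mu)$, uniformly in $N$. Since $|e^{R_N}-e^R|\le|R_N-R|(e^{R_N}+e^R)$, H\"older's inequality shows that $e^{R_N}\to e^R$ in $L^p(\mu)$. Finally, $e^R>0$ almost surely and $\cZ_N\to\cZ=\E_\mu e^R>0$, which completes (ii).
\end{proof}

With $D_\infty=\cZ^{-1}e^R$, the same proof shows that
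\begin{equation}\label{dens}
\sup_{N\in\N\cup\{\infty\}}\Big(\|D_N\|_{L^2(\vec\mu)}+\|D_N^{-1}\|_{L^1(\vec\mu)}\Big)<\infty .
\end{equation}

\section{Global well-posedness of the hyperbolic SdSG}\label{SEC:3}

We first check that the truncated dynamics is well defined. The symbols of $\cD(t)$ and $\dt\cD(t)$ are $O(\jb n^{-1})$ and $O(1)$, so for any $s\in\R$,
\begin{equation}\label{energy}
\big\|(\cI f,\dt\cI f)(t)\big\|_{\cH^s}\les\int_0^t\|f(t')\|_{H^{s-1}}\,dt'.
\end{equation}
Let $\omega_n=(\frac34+|n|^2)^{1/2}$, $\lambda_n=-\frac12+i\omega_n$, and $m_n(t)=\int_0^te^{-\lambda_nt'}dB_n(t')$. The $n$th coefficients of the stochastic integral in \eqref{Psi} and of its time derivative are $\omega_n^{-1}\Im(e^{\lambda_nt}m_n)$ and $\omega_n^{-1}\Im(\lambda_ne^{\lambda_nt}m_n)$. By Doob's inequality, $\sum_n\jb n^{-2-2\eps}\sup_{t\le T}|m_n(t)|^2$ has finite expectation. Thus, almost surely, $\vec\Psi\in C(\R_+;\cH^{-\eps})$ for all $z\in\cH^{-\eps}$.

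For fixed $N$, the map $F_N$ is bounded and globally Lipschitz between any two Sobolev spaces. Hence \eqref{SdSGN} has a unique global solution, $\vec u_N-\vec\Psi$ is continuous with values in every $\cH^s$, and
\begin{equation}\label{Lip}
\|\vec u_N[z]-\vec u_N[z']\|_{C_T\cH^{-\eps}}\le C(N,T)\|z-z'\|_{\cH^{-\eps}}
\end{equation}
with a deterministic constant.

From now on $a<\al\le\frac12$ and $0<\kk<\al-a$. Unless stated otherwise, all the solutions $\vec u_N$ start from the same data $z$, which has law $\vec\mu$ and is independent of $\xi$. The main estimate is the following.

\begin{proposition}\label{PROP:Cauchy}
For all $T>0$, $1\le p<\infty$, and $M\ge N$,
\begin{equation}\label{Cauchy}
\|\vec u_M-\vec u_N\|_{L^p(\Omega;C_T\cH^{1-\al})}\le C(p,T)N^{-\kk}.
\end{equation}
\end{proposition}

The proof uses two lemmas. The first is deterministic, and its constant does not depend on the size of $h$.

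\begin{lemma}\label{LEM:shift}
For all real $u\in H^{-1}$ and $h\in H^\al$,
\begin{equation}\label{key}
\|F_N(u+h)-F_N(u)\|_{H^{-\al}}\les\|\Theta_N(u)\|_{\cM^\al}\|h\|_{H^\al}.
\end{equation}
If $u\in\Sigma$, then $F(u+h)$ exists and equals $\Im(\Theta(u)e^{i\be h})$, and \eqref{key} also holds for $N=\infty$.
\end{lemma}

\begin{proof}
By scaling, $\int_{\R^2}|e^{in\cdot y}-1|^2|y|^{-2-2\al}dy=c_\al|n|^{2\al}$. Plancherel's identity therefore gives
\[
\|f\|_{H^\al}^2\sim\|f\|_{L^2}^2+\int_{\R^2}\frac{\|\delta_yf\|_{L^2}^2}{|y|^{2+2\al}}\,dy .
\]
The function $r\mapsto e^{i\be r}-1$ is Lipschitz on $\R$ and vanishes at $0$, so
\begin{equation}\label{chain}
\|e^{i\be h}-1\|_{H^\al}\les\|h\|_{H^\al}.
\end{equation}
Since the operators $\bP_N$ are uniformly bounded on $H^{\pm\al}$, \eqref{key} follows from \eqref{shift} and \eqref{chain}.

The sequence $e^{i\be\bP_Nh}$ is bounded in $H^\al$ and converges to $e^{i\be h}$ in $L^2$, hence weakly in $H^\al$. If $u\in\Sigma$, it follows that $\Theta_N(u+h)=\Theta_N(u)e^{i\be\bP_Nh}$ converges to $\Theta(u)e^{i\be h}$ weakly in $H^{-\al}$. As $\bP_N\phi\to\phi$ in $H^\al$ for each test function $\phi$, this identifies $F(u+h)$. The case $N=\infty$ of \eqref{key} then follows from \eqref{chain}.
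\end{proof}

The second lemma transfers the bounds of Section \ref{SEC:2} to the nonlinear solutions.

\begin{lemma}\label{LEM:inv}
For every Borel function $G\ge0$ on $\cH^{-1}$, every $t\ge0$, and every $p\ge1$,
\begin{align}
\E\big[D_N(z)\,G(\vec u_N(t))\big]&=\int G\,D_N\,d\vec\mu,\label{inv}\\
\|G(\vec u_N(t))\|_{L^p(\Omega)}&\les\|G\|_{L^{4p}(\vec\mu)}.\label{transfer}
\end{align}
\end{lemma}

\begin{proof}
We use the following classical fact \cite[Section 6.1]{Pav}. If $V$ is the sum of a positive definite quadratic form on $\R^d$ and a smooth function which is bounded together with all its derivatives, then the Langevin system
\[
dq=v\,dt,\qquad dv=-\nabla V(q)\,dt-v\,dt+\sqrt2\,dB
\]
preserves the probability measure proportional to $e^{-V(q)-|v|^2/2}\,dq\,dv$. (Its generator is the sum of $v\cdot\nabla_q-\nabla V\cdot\nabla_v$ and $\Delta_v-v\cdot\nabla_v$, and the adjoint of each annihilates this density.)

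For any $L\ge N$, the coefficients of $\vec u_N$ with $|n|\le L$ solve this system with
\[
V(q)=\frac12\sum_{|n|\le L}\jb n^2q_n^2-R_N\Big(\sum_{|n|\le L}q_ne_n\Big),
\]
because $F_N$ is the $L^2$ gradient of $-R_N$. The invariant measure above is then the corresponding marginal of $\vec\rho_N$. Since $L$ is arbitrary, $\vec\rho_N$ is invariant under \eqref{SdSGN}, which is \eqref{inv}.

By \eqref{inv}, \eqref{dens}, and two applications of the Cauchy--Schwarz inequality,
\[
\E\,G(\vec u_N(t))\le\big(\E D_N(z)^{-1}\big)^{1/2}\Big(\int G^2D_N\,d\vec\mu\Big)^{1/2}\les\|G\|_{L^4(\vec\mu)}.
\]
Replacing $G$ by $G^p$ gives \eqref{transfer}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:Cauchy}]
Put $h=u_M-u_N=-\cI\big(F_M(u_M)-F_N(u_N)\big)$. Adding and subtracting $F_N(u_M)=F_N(u_N+h)$, we obtain from \eqref{key} that, at each time,
\begin{equation}\label{diff}
\|F_M(u_M)-F_N(u_N)\|_{H^{-\al}}\les\|\Theta_N(u_N)\|_{\cM^\al}\|h\|_{H^\al}+\|(F_M-F_N)(u_M)\|_{H^{-\al}}.
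\end{equation}
Since $\al\le\frac12$, we have $\|h\|_{H^\al}\le\|\vec h\|_{\cH^{1-\al}}$. Thus \eqref{energy} with $s=1-\al$ and Gronwall's inequality give
\begin{equation}\label{Gron}
\|\vec h\|_{C_T\cH^{1-\al}}\le Ce^{C\Lambda_N}\cE_{N,M},
\end{equation}
where
\[
\Lambda_N=\int_0^T\|\Theta_N(u_N(t))\|_{\cM^\al}\,dt,\qquad
\cE_{N,M}=\int_0^T\|(F_M-F_N)(u_M(t))\|_{H^{-\al}}\,dt .
\]
Each integrand is a function of a single solution at a single time. Minkowski's inequality, \eqref{transfer}, and Lemma \ref{LEM:Theta} therefore yield, for all $p\ge1$,
\begin{equation}\label{mom}
\|\Lambda_N\|_{L^p(\Omega)}\les T\sqrt p,\qquad
\|\cE_{N,M}\|_{L^p(\Omega)}\les T\sqrt p\,N^{-\kk}.
\end{equation}
By \eqref{exp}, $e^{C\Lambda_N}$ is bounded in $L^{2p}(\Omega)$ uniformly in $N$. H\"older's inequality applied to \eqref{Gron} completes the proof.
\end{proof}

It remains to pass to the limit.

\begin{proof}[Proof of Theorem \ref{THM:GWP}]
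\emph{Convergence.} By Proposition \ref{PROP:Cauchy}, $\vec u_N-\vec\Psi$ converges in $L^p(\Omega;C_T\cH^{1-\al})$ at the rate $N^{-\kk}$. Taking $p\kk>1$, we see that it also converges almost surely, for every $T\in\N$. Define $\vec u[z]$ as the limit of $\vec u_N[z]$ on the set of $(z,\xi)$ where this convergence holds, and as $0$ elsewhere. Then $\vec u\in C(\R_+;\cH^{-\eps})$ almost surely, its second component is the time derivative of the first, and \eqref{Cauchy} holds for $\vec u_\infty=\vec u$.

\smallskip\noindent
\emph{Invariance.} Let $G$ be bounded and continuous on $\cH^{-1}$. Since $D_N\to D_\infty$ in $L^1(\vec\mu)$, we may let $N\to\infty$ in \eqref{inv} to get
\[
\E\big[D_\infty(z)\,G(\vec u(t))\big]=\int G\,d\vec\rho .
\]
This is the invariance of $\vec\rho$. It implies that \eqref{inv} holds for $N=\infty$ and all Borel $G\ge0$. Consequently \eqref{transfer} and \eqref{mom} extend to the index $\infty$, with the same proofs. In particular, by Fubini's theorem, almost surely
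\begin{equation}\label{good}
u(t)\in\Sigma\ \text{ for a.e. }t\ge0
\qquad\text{and}\qquad
\|\Theta(u(\cdot))\|_{\cM^\al}\in L^1_{\mathrm{loc}}(\R_+).
\end{equation}

\smallskip\noindent
\emph{The equation.} Using \eqref{diff} with $M=\infty$, we find
\[
\int_0^T\|F(u)-F_N(u_N)\|_{H^{-\al}}\,dt\les\Lambda_N\|u-u_N\|_{C_TH^\al}+\cE_{N,\infty}.
\]
The right-hand side tends to $0$ in $L^1(\Omega)$ by \eqref{Cauchy} and \eqref{mom}. In view of \eqref{energy}, we can pass to the limit in $u_N=\Psi-\cI F_N(u_N)$. Hence $u$ solves \eqref{limit} almost surely.

\smallskip\noindent
\emph{Uniqueness.} Fix a realization for which the preceding almost sure statements hold. Any $\tilde u\in\Psi+C_TH^\al$ has the form $u+h$ with $h\in C_TH^\al$. By \eqref{good} and Lemma \ref{LEM:shift}, $F(\tilde u(t))$ exists for almost every $t$ and belongs to $L^1([0,T];H^{-\al})$. If $\tilde u$ solves \eqref{limit}, then \eqref{energy} and \eqref{key} give
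\[
\|h(t)\|_{H^\al}\les\int_0^t\|\Theta(u(t'))\|_{\cM^\al}\|h(t')\|_{H^\al}\,dt',
\]
and so $h=0$ by Gronwall's inequality. Since $\vec\rho$ and $\vec\mu$ are equivalent, (i) is proved.

\smallskip\noindent
\emph{Non-triviality.} By \eqref{cond} with $K=\frac12$ and \eqref{T2},
\[
\E_\mu\Big[\int_{\T^2}F\,dx\,\Big|\,g_0\Big]=4\pi^2e^{\frac{\be^2}{8\pi^2}}\sin\Big(\frac{\be g_0}{2\pi}\Big).
\]
Thus $F\ne0$ on a set of positive measure, for $\vec\mu$ and hence for $\vec\rho$. If $u=\Psi$ almost surely, then \eqref{limit} would force $F(u(t))=0$ almost surely for almost every $t$, which contradicts the invariance of $\vec\rho$. This completes (ii).

\smallskip\noindent
\emph{Gibbs initial data.} Let $z_N$ and $z$ now be as in (iii). For $L\le N$, write
\[
\vec u_N[z_N]-\vec u[z]=(\vec u_N-\vec u_L)[z_N]+\big(\vec u_L[z_N]-\vec u_L[z]\big)+(\vec u_L-\vec u)[z].
\]
The laws of $z_N$ and $z$ have densities $D_N$ and $D_\infty$ with respect to $\vec\mu$. By the Cauchy--Schwarz inequality, \eqref{dens}, and \eqref{Cauchy} with $p=2$, the first and third terms are at most $C(T)L^{-\kk}$ in $L^1(\Omega;C_T\cH^{-\eps})$, uniformly in $N$. For fixed $L$, the second term tends to $0$ in probability by \eqref{Lip}. Letting $N\to\infty$ and then $L\to\infty$ proves (iii).
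\end{proof}

\begin{remark}
The proof of \eqref{inv}, with $R_N$ replaced by $0$, shows that $\Psi(t)$ has law $\mu$ when $z$ has law $\vec\mu$. Hence, almost surely, $\Psi(t)\in\Sigma$ for almost every $t$. By Lemma \ref{LEM:shift}, equation \eqref{limit} for $u=\Psi+w$ is then the mild form of
\[
\dt^2w+\dt w+(1-\Delta)w+\Im\big(\Theta(\Psi)e^{i\be w}\big)=0,\qquad \vec w(0)=0 .
\]
This is the limiting equation solved in \cite{ORSW}, and our uniqueness class $w\in C_TH^\al$ contains the class used there.
\end{remark}

\end{document}
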